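\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Arf}{\mathrm{Arf}}
\begin{document}
\begin{center}\Large\bf SEVERAL RANDOM SPARSE UNARY PREDICATES\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}
Fix a finite alphabet $\Sigma$ and let $p=(p_a)_{a\in\Sigma}$ be a probability vector. The random word $W_{n,p}=w_1\cdots w_n$ has independent letters with
\[ \Pr[w_i=a]=p_a . \]
For $\Sigma=\{0,1\}^d$ this is a system of $d$ random unary predicates on $[n]=\{1,\ldots,n\}$, whose values at a single point may be correlated in any way. The {\em linear} first order language has equality, $\leq$, and a unary predicate for each letter. In the {\em circular} language $\leq$ is replaced by the relation $C(x,y,z)$, meaning $x<y<z$ or $y<z<x$ or $z<x<y$. Two circular sentences about predicates $U,V$ are
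\[ A:\ \exists_x V(x) \]
\[ A':\ \exists_{x,y}\ x\neq y\wedge V(x)\wedge V(y)\wedge\forall_z[C(x,z,y)\rightarrow\neg U(z)] \]
A sequence $p=p(n)$ satisfies the {\em Convergence Law} for a language if $\Pr[W_{n,p(n)}\models S]$ converges for each of its sentences $S$. It satisfies the {\em Zero-One Law} if, further, all the limits are $0$ or $1$. ``Almost surely'' means with probability tending to one.

For one predicate of constant probability the circular Zero-One Law is due to Ehrenfeucht (see \cite{SS}). Shelah and Spencer \cite{SS} settled the case of one predicate with arbitrary probability $q=q(n)$. Their main theorem lists five ranges of $q$. It amounts to saying that the circular Zero-One Law holds exactly when each of $nq^k$ and $n(1-q)^k$, $k\geq1$, tends to $0$ or to $\infty$. Dolan \cite{D} had characterized the linear Zero-One Law for one predicate. Later work on one predicate treats limiting probabilities at a threshold \cite{StJ}, almost sure theories \cite{SJ1}, and growing quantifier depth \cite{SJ2}. For larger alphabets the closest result is Lynch's Convergence Law \cite{L} for letter probabilities that vary with $n$. Recently Mirabi and Shelah \cite{MS} classified the polynomial regimes of percolation on tori, where the critical quantities are again powers of a single probability.

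We give necessary and sufficient conditions for both laws, in both languages, for every alphabet and every sequence $p(n)$. We know of no earlier characterization for more than two letters. Products of letter probabilities are no longer enough. If $U,V$ are independent, with probabilities $n^{-1}\ll v\ll u\ll1$, then the threshold for $A'$ is where $nv^2/u$ has order one. It turns out that iterating this one construction gives all the thresholds. Put
\[ [f,g,h]=\frac{gh}{f+g+h},\qquad [0,0,0]=0 . \]
A {\em rate} is an expression built from the variables $p_a$ by finitely many sums $f+g$ and brackets $[f,g,h]$. Given $p(n)$, we call a rate $f$ {\em frequent} if $nf\rightarrow\infty$, {\em rare} if $nf\rightarrow0$, and {\em critical} if $nf=\Theta(1)$.

\medskip\noindent{\bf Theorem 1.} A sequence $p(n)$ of probability vectors on $\Sigma$ satisfies the circular Zero-One Law if and only if every rate is frequent or rare. Two such sequences have the same almost sure circular sentences if and only if they have the same frequent rates.
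\medskip

For two letters, of probabilities $q\leq1/2$ and $1-q$, the rates are the powers $q^k$, $k\geq0$, up to constant factors. So Theorem 1 contains the main theorem of \cite{SS}.

For powers of $n$ the criterion becomes arithmetic. Let $B$ be a finite nonempty set of positive reals. Its {\em Arf closure} $\Arf(B)$ is the least set that contains $B\cup\{0\}$ and contains $y+z-x$ whenever it contains $x,y,z$ with $x\leq y,z$. For integers this notion comes from the theory of curve singularities \cite{Arf}, as does the following algorithm. Set $B_0=B$ and
\[ m_k=\min B_k,\qquad B_{k+1}=\{m_k\}\cup\{x-m_k:x\in B_k,\ x>m_k\}, \]
\[ \sigma_k=m_0+\ldots+m_{k-1},\qquad \sigma=\lim\sigma_k\leq\infty . \]

\medskip\noindent{\bf Corollary 1.} Let $p_a=\Theta(n^{-\alpha_a})$ for all $a$, and let $B\neq\emptyset$ be the set of positive $\alpha_a$. The circular Zero-One Law fails if and only if $1\in\Arf(B)$. Explicitly:
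\begin{itemize}
\item If $\sigma>1$, it fails exactly when some $\sigma_k=1$.
\item If $\sigma=1$, it fails exactly when $1\in B$ or $1=\sigma_j+\sigma_k-\sigma_i$ for some $i<j\leq k$.
\item If $\sigma<1$, take any $k$ with $4(\sigma-\sigma_k)\leq1-\sigma_k$. It fails exactly when $1-\sigma_k$ is an integer combination of the elements of $B_k\cap[0,1-\sigma_k]$.
\end{itemize}

\noindent{\bf Corollary 2.} Take two independent predicates of probabilities $n^{-\alpha}$ and $n^{-\beta}$, with $\alpha,\beta>0$ and $\alpha/\beta$ irrational. Compute the $\sigma_k$ from $B=\{\alpha,\beta\}$. The circular Zero-One Law fails if and only if either some $\sigma_k=1$, or
\[ \alpha+\beta\leq1\quad\mbox{and}\quad i\alpha+j\beta=1\mbox{ for some }i,j\in\mathbb{Z}. \]

Thus on a ray of irrational slope the failures are isolated while $\alpha+\beta>1$ and dense once $\alpha+\beta<1$. The first phase resembles a single predicate. The second resembles the random graph $G(n,n^{-\alpha})$ of \cite{SS88}.

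\bigskip
{\em Remark.} The idea of running a Markov chain on Ehrenfeucht classes is taken from \cite{SS} and \cite{L}. Removing the fastest states of a chain is a familiar device in metastability; see \cite{FK,LX} for related reductions. The new points are Lemmas 1 and 2 below. They show that the reciprocals of first order waiting times are precisely the rates, up to constant factors that are uniform in $p$.
\bigskip

Section 2 proves Theorem 1. It draws on tools collected in Section 3, where the corollaries are also derived. Section 4 characterizes the two Convergence Laws and the linear Zero-One Law.

\section{The Main Argument.}
Throughout the paper we may assume that all $p_a(n)>0$. Indeed, the rates are continuous and countable in number. So we can move $p(n)$ to a positive vector while changing its coordinates, and the first $n$ rates, by at most $n^{-2}$. This affects none of our hypotheses or conclusions. For functions of $p$ we write $f\asymp g$ if $f/g$ lies between two positive constants {\em independent of $p$}.

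Extend the random word to an infinite one, $w_1w_2\cdots$. Let $\Sigma^*$ be the set of finite words, and let $p(u)$ be the product of the probabilities of the letters of $u$. A set of words is {\em definable} if a linear sentence defines it. An {\em ideal} is a nonempty definable set $L$, not containing the empty word, with $\Sigma^*L\Sigma^*=L$. Put
\[ \tau_L=\min\{m:w_1\cdots w_m\in L\},\qquad T_L=\Ex\tau_L=\sum_{z\notin L}p(z). \]
By \S3.3, $T_L$ is finite and for all $x>0$
\begin{equation}\label{tail}
\Pr[\tau_L\leq x]\leq x/T_L,\qquad \Pr[\tau_L>x]\leq T_L/x .
\end{equation}
For a given quantifier depth $t$, let $M$ be the finite monoid of Ehrenfeucht classes (\S3.1), and let $\xi_m\in M$ be the class of $w_1\cdots w_m$.

\medskip\noindent{\bf Lemma 1.} For every ideal $L$ there is a rate $f$ with $1/T_L\asymp f$.

\medskip\noindent{\em Proof.} Choose $t$ so that $L$ is a union of classes. Let the letters arrive at the times of a Poisson process of intensity one. The class of the word read so far is a continuous time chain with intensities
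\begin{equation}\label{chain}
q_{xy}=\sum_{a:\,xa=y}p_a\qquad(x\neq y).
\end{equation}
Make the classes inside $L$ absorbing and let $V$ be the set of the others. Let $T(q)$ be the largest expected absorption time from a state of $V$. Since $\Sigma^*L=L$, the empty word is the slowest start. Hence $T(q)=T_L$.

Consider now any absorbing chain in which each $q_{xy}$ is a function of $p$ that is either identically zero or $\asymp$ a rate. We show by induction on $|V|$ that $1/T(q)$ is $\asymp$ a rate. Write $q_x=\sum_yq_{xy}$ and $Q=\sum_{x\in V}q_x$. If $|V|=1$ then $1/T(q)=Q$. Otherwise, for $i\in V$, let $q^i$ be the chain with $i$ deleted (\S3.4). Slow it down by the factor $q_i/Q$ to obtain the chain
\[ r^i_{xy}=\frac{q_i}{Q}\,q^i_{xy}=\frac{q_{xy}q_i}{Q}+\frac{q_{xi}q_{iy}}{Q}. \]
Each term is of the form $gh/Q$ with $g,h\leq Q$, and so is within a factor $3$ of $[Q,g,h]$. Sums and brackets respect $\asymp$, so the induction hypothesis applies to $r^i$.

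We have $T(r^i)=(Q/q_i)T(q^i)$. By (\ref{delete}) of \S3.4, $T(q)\leq3T(r^i)$ for every $i$, while $T(r^i)\leq|V|\,T(q)$ for an $i$ with $q_i$ largest. That $i$ may depend on $p$, but for all $p$
\[ \frac{1}{|V|\,T(q)}\leq\sum_{i\in V}\frac1{T(r^i)}\leq\frac{3|V|}{T(q)} . \]
The sum in the middle is $\asymp$ a rate. \hfill$\Box$
\medskip

Fix $t$. For $x\in M$ let $L_x$ be the set of words with class in $MxM$. If $L_x=\Sigma^*$, put $T_x=0$. Otherwise $L_x$ is an ideal; put $T_x=T_{L_x}$ and fix a rate $f_x\asymp1/T_x$. Call $x$ {\em likely} if $L_x=\Sigma^*$ or $f_x$ is frequent, and set
\[ J=\{x:\ x\mbox{ is likely, and }x\in MyM\mbox{ for all likely }y\}. \]
This set depends only on which rates are frequent, and $MxM=MyM$ for all $x,y\in J$. If $\xi_m\notin J$, then $w_1\cdots w_m$ lies in $L_x$ for an unlikely $x$, or lies outside $L_y$ for a likely $y$. By (\ref{tail}),
\begin{equation}\label{typical}
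\Pr[\xi_m\notin J]\leq\sum_{x\ \rm unlikely}\frac{m}{T_x}+\sum_{y\ \rm likely}\frac{T_y}{m}.
\end{equation}

Suppose that every rate is frequent or rare. Then (\ref{typical}) is $o(1)$ for $n/3\leq m\leq n$. Cut $W_{n,p}$ into two nearly equal halves, with classes $x,y$. Both $xy$ and $yx$ are distributed as $\xi_n$, so almost surely $x,y,xy,yx\in J$. By \S3.2(e), the class $xy$ of $W_{n,p}$ is then an idempotent of $J$. By \S3.2(f), any two idempotents of $J$ can be written as $ab$ and $ba$ with $a,b\in M$. A circular sentence of depth at most $t$ has the same truth value on $ab$ and $ba$, since it is invariant under rotation. This proves the Zero-One Law, with limits determined by the frequent rates.

\bigskip
For the inverse part we must find an event that occurs at any prescribed rate. Let $P$ be a function from $\Sigma^*$ to the nonnegative integers. An interval of a word that spells $u$ is counted as $P(u)$ {\em occurrences} of $P$. We call $P$ a {\em pattern} if
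\begin{itemize}
\item $P$ vanishes on the empty word, but not identically;
\item each set $\{u:P(u)=j\}$ is definable;
\item there is a constant $D=D_P$ such that no position of any word is covered by more than $D$ occurrences.
\end{itemize}
The words containing an occurrence form an ideal $L_P$, with waiting time $\tau_P$ of mean $T_P$. The {\em weight} of $P$ is $\rho(P)=\sum_uP(u)p(u)$. We call $P$ frequent, rare or critical according to the behavior of $n\rho(P)$.

The product $T_P\,\rho(P)=\sum_{z\notin L_P}\sum_up(zu)P(u)$ is the expected number of occurrences in $w_1w_2\cdots$ that start at or before $\tau_P$. There is at least one such occurrence. None ends before $\tau_P$, so all of them cover $\tau_P$. Therefore
\begin{equation}\label{weight}
1\leq T_P\,\rho(P)\leq D_P .
\end{equation}

\medskip\noindent{\bf Lemma 2.} For every rate $f$ there is a pattern $P_f$ with $f\asymp\rho(P_f)\asymp1/T_{P_f}$.

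\medskip\noindent{\em Proof.} For $p_a$ take the indicator of the one letter word $a$. For a sum of rates take the sum of their patterns. For the bracket, let $F,G,H$ be patterns and put $E=F+G+H$ and $D=D_E$. Define
\[ [F,G,H](w)=\sum_{w=uzv,\ z\notin L_E}G(u)H(v). \]
An occurrence of this function is an occurrence of $G$, then a possibly empty gap free of $E$, then an occurrence of $H$.

To bound the overlap, fix a cut between two positions of a word. Consider the occurrences of $H$ that lie to its right and are separated from it by a stretch free of $E$. Let $j$ be the last of their starting positions. None of them ends before $j$, because the stretch from the cut to $j-1$ is free of $E$. So they all cover $j$, and there are at most $D$ of them. The same holds for $G$ to the left of the cut. It follows that a given position lies in the $G$ part of at most $D^2$ occurrences of $[F,G,H]$. The same bound holds for the gap and for the $H$ part. Thus the overlap is at most $3D^2$.

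In particular $[F,G,H]$ is bounded. It counts first order definable pairs of positions with bounded multiplicities, so its level sets are definable. Hence it is a pattern. By (\ref{weight}),
\begin{equation}\label{bracket}
\rho([F,G,H])=\rho(G)\,T_E\,\rho(H)\asymp[\rho(F),\rho(G),\rho(H)].
\end{equation}
So we may take $P_{[f,g,h]}=[P_f,P_g,P_h]$. \hfill$\Box$
\medskip

For a pattern $P$ let $Y$ count its occurrences around the cycle:
\[ Y=\sum_{i=1}^n\sum_{l=1}^nP(w_i\cdots w_{i+l-1}),\qquad\mbox{indices modulo }n . \]
For each $k\geq1$ the event $Y\geq k$ is expressed by a circular sentence $S_k$. Markov's inequality, and a division of $[n]$ into $k$ blocks, give
\begin{equation}\label{count}
\Pr[\tau_P\leq n/k]^k\leq\Pr[S_k]\leq n\rho(P)/k .
\end{equation}

\medskip\noindent{\bf Lemma 3.} Suppose that $\Pr[S_k]$ converges for every $k$. Then one of the following holds: $P$ is rare and all the limits are $0$; $P$ is frequent and all the limits are $1$; $P$ is critical and some limit is strictly between $0$ and $1$.

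\medskip\noindent{\em Proof.} Take a subsequence on which $n\rho(P)\rightarrow c\in[0,\infty]$, and apply (\ref{count}). If $c=0$, all the limits are $0$. If $c=\infty$, all are $1$, by (\ref{tail}) and (\ref{weight}). If $0<c<\infty$, then $T_P=O(n)$ on the subsequence, so all the limits are positive by (\ref{early}) of \S3.3. Those with $k>c$ are less than $1$. These three outcomes exclude each other. So the limit points of $n\rho(P)$ form the set $\{0\}$, the set $\{\infty\}$, or a compact subset of $(0,\infty)$. \hfill$\Box$
\medskip

Apply Lemma 3 to $P_f$. Under the Zero-One Law the third case cannot occur, so $f$ is frequent or rare, and the limit of $\Pr[S_1]$ tells which. This completes the proof of Theorem 1.

\section{Background.}
\subsection{Ehrenfeucht Classes.}
Two words are equivalent if they satisfy the same linear sentences of quantifier depth at most $t$. We use three classical consequences of the Ehrenfeucht game (see \cite[\S3.1]{SS}). There are finitely many classes. Concatenation makes the set $M$ of classes a monoid, which we write multiplicatively. Finally, there is an $s\geq1$ with
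\[ x^s=x^{s+1}\quad\mbox{for all }x\in M . \]
As $C$ has a quantifier free definition from $\leq$, a circular sentence is also a linear sentence of the same depth.

\subsection{Divisibility.}
Write $x\equiv y$ if $MxM=MyM$. The following facts are standard in the theory of Green \cite{G} and Sch\"utzenberger \cite{Sch}. We include the short proofs.

(a) {\em If $x=uxv$ then $x=ux=xv$.} Iteration gives $x=u^sxv^s$, which is unchanged by one more $u$ or $v$.

(b) {\em If $y\equiv x$ and $y\in xM$ then $yM=xM$, and dually on the left.} Write $y=xa$ and $x=uyv=ux(av)$. By (a), $x=xav=yv$.

(c) {\em If $y\equiv x$ and $y\in xM\cap Mx$ then $y=x$.} Write $y=xa$ and, by (b), $x=by=bxa$. By (a), $x=xa$.

(d) {\em If $x\equiv z\equiv xz\equiv xyz$ then $xyz=xz$.} By (b), $xyz\in xM=xzM$ and $xyz\in Mz=Mxz$. Apply (c).

(e) {\em If $x\equiv y\equiv xy\equiv yx$ then $xy$ is idempotent.} By (b), $xyM=xM$ and $yxM=yM$. Hence $xyxyM=xyxM=xyM$, so $(xy)^2\equiv xy$. Apply (c).

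(f) {\em If $e\equiv e'$ are idempotents then $e=ab$ and $e'=ba$ for some $a,b$.} Write $e=ue'v$ and put $a=eue'$, $b=e've$. Then $ab=e$ and $a(ba)b=e$, while $ba\in e'M\cap Me'$. So $ba\equiv e'$, and (c) gives $ba=e'$.

\subsection{Waiting Times.}
Let $L$ be an ideal, and write $\tau=\tau_L$, $T=T_L$. Every interval of a word outside $L$ is also outside $L$, so
\[ \Pr[\tau>i+j]\leq\Pr[\tau>i]\Pr[\tau>j]. \]
Hence $T\leq m\sum_{k\geq0}\Pr[\tau>m]^k=m/\Pr[\tau\leq m]$. This shows that $T$ is finite and gives the first half of (\ref{tail}). The second half is Markov's inequality. We also get
\begin{equation}\label{gap}
\sum_{z\notin L}|z|\,p(z)\leq\sum_{i,j\geq0}\Pr[\tau>i+j]\leq T^2 .
\end{equation}

Next we show that $\tau$ has a fair chance of being much smaller than its mean. For fixed $L$, $c$ and $k$ there is an $\epsilon>0$ such that, for all large $n$ and all $p$,
\begin{equation}\label{early}
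T\leq cn\quad\Longrightarrow\quad\Pr[\tau\leq n/k]\geq\epsilon .
\end{equation}
Let $L$ be a union of classes of $M$ and put $N=|M|$. Erase the loops from the path $\xi_0,\ldots,\xi_\tau$ in the usual way: $x_0=\xi_0$, and $x_{i+1}$ is the state that follows the last visit to $x_i$. This leaves a path $\gamma=(x_0,\ldots,x_r)$ of distinct states, with $r\leq N$, of which only $x_r$ is inside $L$. Let $\pi(\gamma)$ be the product of its transition probabilities. Let $g_i(m)$ be the probability that the chain started at $x_i$ is at $x_i$ after $m$ steps without having met $x_0,\ldots,x_{i-1}$. Then
\[ \Pr[\tau\leq m]=\sum_\gamma\pi(\gamma)\sum_{j_0+\cdots+j_{r-1}+r\leq m}\ \prod_{i<r}g_i(j_i). \]
Put $h_i(l)=\sum_{j<l}g_i(j)$, an expected number of visits to $x_i$. Restarting the chain at its first visit in each of $K$ windows of length $l$ gives $h_i(Kl)\leq Kh_i(l)$. Therefore
\[ \Pr[\tau\leq Kl]\leq K^N\sum_\gamma\pi(\gamma)\prod_{i<r}h_i(l)\leq K^N\Pr[\tau\leq Nl]. \]
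Take $l=\lfloor n/(kN)\rfloor$ and $K=\lceil4ckN\rceil$. For $n\geq kN$ we have $Kl\geq2T$, so the left side is at least $1/2$. This gives (\ref{early}) with $\epsilon=K^{-N}/2$.

\subsection{Deleting a State.}
Consider a finite continuous time chain in which absorption is possible from every state. Let $V$ be its set of nonabsorbing states, and define $q_x$, $Q$, $T(q)$ as in Lemma 1. Fix $i\in V$ and stop the clock whenever the chain is at $i$. We see a chain on the remaining states, with intensities
\begin{equation}\label{trace}
q^i_{xy}=q_{xy}+\frac{q_{xi}\,q_{iy}}{q_i}\qquad(x\neq y).
\end{equation}
An initial distribution $\mu$ becomes $\mu^i_y=\mu_y+\mu_iq_{iy}/q_i$. The state in which the chain is absorbed does not change. If $|V|\geq2$ then
\begin{equation}\label{delete}
T(q^i)\leq T(q)\leq\frac{3Q}{q_i}\,T(q^i).
\end{equation}
The first inequality is clear. For the second, note that from any start the expected time spent in $V\setminus\{i\}$ is at most $T(q^i)$. During that time jumps to $i$ have intensity at most $Q$. So the expected number of visits to $i$ is at most $1+QT(q^i)$, and each has mean duration $1/q_i$. Hence
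\[ T(q)\leq T(q^i)+\frac{1+QT(q^i)}{q_i}. \]
Now use $q_i\leq Q$ and $QT(q^i)\geq1$. The latter holds because every state of $q^i$ is left with intensity at most $Q$.

\subsection{The Arf Closure.}
Here we derive the corollaries. Suppose that $f,g,h$ have orders $n^{-x},n^{-y},n^{-z}$. Then $f+g$ has exponent $\min(x,y)$, and $[f,g,h]$ has exponent $y+z-\min(x,y,z)$. Some letter has exponent $0$. So the exponents of the rates form exactly the set $\Lambda=\Arf(B)$, and by Theorem 1 the law fails if and only if $1\in\Lambda$.

It remains to compute $\Lambda$. For integers, steps (a)--(c) are classical; see \cite{Arf,IK}. Call a set of nonnegative reals {\em closed} if it contains $0$ and is closed under $y+z-x$ for $x\leq y,z$. Such a set is closed under addition.

(a) {\em Each $z\in\Lambda$ lies in the group generated by $B\cap[0,z]$.} This follows by induction, since the result of the operation is at least as large as its three arguments.

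(b) {\em For $y\in\Lambda$ the set $\Lambda_y=\{z-y:z\in\Lambda,\ z\geq y\}$ is closed, and it increases with $y$.} Both statements are immediate from the definition.

(c) {\em For all $k$, $\Lambda=\{\sigma_0,\ldots,\sigma_{k-1}\}\cup(\sigma_k+\Arf(B_k))$.} It suffices to treat $k=1$. The closed set $\Lambda_{m_0}$ contains $B_1$, which gives one inclusion. For the other, the set $\{0\}\cup(m_0+\Arf(B_1))$ contains $B$. It is also closed: the case $x=0$ uses $m_0\in B_1$, and the other cases are clear.

(d) {\em Let $B=\{u,v\}$ with $u/v$ irrational, and let $\Gamma=\mathbb{Z}u+\mathbb{Z}v$. Then $\sigma=u+v$ and $\Gamma\cap[u+v,\infty)\subseteq\Lambda$.} The algorithm is now Euclid's. Each $B_k=\{u_k<v_k\}$ is a basis of $\Gamma$, both its elements tend to $0$, and $\sigma_k+u_k+v_k=u+v$. This gives $\sigma$. Let $0\leq h\in\Gamma$ and write
\[ h=iu_k+jv_k=(i+j)u_k+j(v_k-u_k). \]
Suppose $i,j$ have opposite signs. If $j<0$ then $i>|j|$, so $|i+j|<|i|$. If $j>0$ then either $i+j\geq0$ or again $|i+j|<|i|$. Thus the sum of the absolute values of the coefficients falls until both are nonnegative. For that $k$,
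\[ u+v+h=\sigma_k+(u_k+v_k+h)\in\sigma_k+\Arf(B_k)\subseteq\Lambda . \]

(e) {\em Suppose $B$ contains $u,v$ with $u/v$ irrational. If $z\geq2(u+v)$ lies in the group generated by $B\cap[0,z]$, then $z\in\Lambda$.} Put $w=u+v$ and keep the notation $\Gamma$. For $b\in B\cap[0,z]$ let $b^*=b$ if $b>w$, and $b^*=b+w$ otherwise. Then $b^*\in\Lambda$ and $w<b^*\leq z$. Let $y$ be the largest $b^*$. We may assume $y<z$.

By (b) and (d), $\Lambda_y$ contains all nonnegative elements of $\Gamma$. It also contains $|b^*-h|$ for all $h\in\Gamma$ with $h\geq w$. As $\Gamma$ is dense, $\Lambda_y$ has arbitrarily small elements in each coset $\pm b+\Gamma$. By addition it has such elements in the coset $z-y+\Gamma$. Take one below $z-y$ and add a nonnegative element of $\Gamma$ to get $z-y\in\Lambda_y$. This proves (e).

By (c), the elements of $\Lambda$ below $\sigma$ are just the $\sigma_k$. This settles the case $\sigma>1$ of Corollary 1. It also settles $\sigma=1$: if $1\in\Lambda\setminus B$, look at the first operation that produces $1$.

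Now let $\sigma<1$ and put $\epsilon=\sigma-\sigma_k$. By (a) and (c), the group generated by $B_k\cap[0,\epsilon]$ contains $\sigma_j-\sigma_k$ for all $j\geq k$. It therefore contains the positive numbers $m_j\rightarrow0$ and is not cyclic. So $B_k$ has elements $u,v\leq\epsilon$ with irrational ratio. Apply (a) and (e) to $B_k$, with $z=1-\sigma_k\geq4\epsilon$, and use (c). This proves Corollary 1.

In Corollary 2 the four letters have exponents $0,\alpha,\beta,\alpha+\beta$. So $\Lambda=\Arf(\{\alpha,\beta\})$, and (a), (c), (d) give the result.

\section{The Linear Model.}
A linear sentence can ask which of two events happens first, so the ratios of rates now matter. We treat circular convergence here as well, because a critical pattern can play the part of the left endpoint.

\medskip\noindent{\bf Theorem 2.} Consider the following conditions on $p(n)$.
\begin{itemize}
\item[(I)] For every rate $f$, the sequence $nf$ has a limit in $[0,\infty]$.
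\item[(II)] For all frequent rates $f,g$, the ratio $f/g$ has a limit in $[0,\infty]$.
\end{itemize}
The circular Convergence Law holds if and only if (I) holds. The linear Convergence Law holds if and only if (I) and (II) hold.
\medskip

The sufficiency half overlaps with Lynch's theorem \cite{L}, and it covers the ranges in Theorem 2 of \cite{SS}, where each rate is asymptotic to a multiple of a power of $q$. Our contribution is the exact condition. The next result extends Dolan's theorem \cite{D}, which is the case of two letters.

\medskip\noindent{\bf Theorem 3.} The linear Zero-One Law holds if and only if there are distinct letters $a_0,\ldots,a_r$, $r\geq0$, such that
\[ np_{a_i}\rightarrow\infty\quad(0\leq i\leq r),\qquad np_{a_i}^2/p_{a_{i-1}}\rightarrow0\quad(1\leq i\leq r), \]
and $np_a\rightarrow0$ for every other letter $a$.

\bigskip\noindent{\em Sufficiency in Theorem 2.} Assume (I) and (II). Let $\mathcal H$ be the family of nonnegative sequences $h(n)$ for which either $nh$ has a finite limit, or $h\sim cf$ with $c>0$ and $f$ a frequent rate. This family contains all rates and is closed under sums. If $g,q\in\mathcal H$ and $\lim nq>0$, then $g/q$ has a limit in $[0,\infty]$. Moreover
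\begin{equation}\label{closed}
g,h,q\in\mathcal H,\quad\lim nq>0,\quad g,h=O(q)\quad\Longrightarrow\quad gh/q\in\mathcal H .
\end{equation}
Indeed, if $ng$ or $nh$ has a finite limit, then so does $ngh/q$. Otherwise $q,g,h$ are asymptotic to multiples of frequent rates $f',g',h'$. Then $gh/q$ is asymptotic to a positive multiple of $[f',g',h']$.

Fix $t$ and a class $x_0\in M$. With $p=p(n)$, put $\phi_n(u)=\Pr[\xi_{\lfloor un\rfloor}=x_0]$. We must show that $\phi_n(1)$ converges. Fix $\lambda>0$ and put $\theta=e^{\lambda/n}-1$. To the chain (\ref{chain}) on all of $M$ add an absorbing copy of each state, entered from that state with intensity $\theta$. Starting from the empty word, the chain ends in the copy of $x_0$ with probability
\begin{equation}\label{laplace}
\sum_{m\geq0}\frac{\theta}{(1+\theta)^{m+1}}\Pr[\xi_m=x_0]=\lambda\int_0^\infty e^{-\lambda u}\phi_n(u)\,du .
\end{equation}

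Delete the states of $M$ one at a time by (\ref{trace}). Initially all intensities lie in $\mathcal H$. Deletion never lowers the intensity of absorption, so at each stage $q_x\geq\theta$ and hence $\lim nq_x>0$. The ratios $q_x/q_y$ thus have limits in $[0,\infty]$, and we can choose for deletion a state $i$ with $q_x=O(q_i)$ for all $x$. By (\ref{closed}) the new intensities lie in $\mathcal H$. The ratios $q_{iy}/q_i$ converge, so the new initial distribution converges. When all of $M$ has been deleted, the initial distribution is the distribution of the final state. So (\ref{laplace}) converges for every $\lambda>0$.

The functions $e^{-\lambda u}$ span a dense subspace of $L^1(0,\infty)$, and $0\leq\phi_n\leq1$. Hence for every $\delta>0$ the average $\delta^{-1}\int_1^{1+\delta}\phi_n(u)\,du$ converges.

To remove the averaging, let $\delta<1/2$, $l=\lfloor\delta n\rfloor$ and $0\leq j\leq\delta n$. In a random word of length $n+j$, let $x,y,z$ be the classes of the first $l$ letters, the next $j$, and the next $l$. By (I), $n/T_v$ is bounded for every unlikely class $v$. So by (\ref{typical}), all of $x,z,xz,xyz$ lie in $J$ except with probability $K\delta+o(1)$. Here $K$ does not depend on $\delta$, and the bound is uniform in $j$. In that event $xyz=xz$ by \S3.2(d), so removing the $j$ letters does not change the class of the word. What remains is a random word of length $n$. Thus $\phi_n(1)$ is within $K\delta+o(1)$ of the average above. Letting $\delta\rightarrow0$ proves the linear Convergence Law.

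Now assume (I) alone. If no rate is critical, Theorem 1 gives circular convergence. If $f$ is critical and $g,h$ are frequent, then
\[ \frac{h}{g+h}\sim\frac{n[g,f,h]}{nf} \]
converges. So (II) holds, and all linear sentences converge, the circular ones among them.

\bigskip\noindent{\em Necessity in Theorem 2.} Assume the circular Convergence Law, which follows from the linear one. By Lemma 3, every pattern and every rate is rare, critical or frequent. Call a pattern $P$ {\em short} if its mean length
\[ \ell(P)=\frac1{\rho(P)}\sum_u|u|P(u)p(u) \]
is $o(n)$. Single letters are short. The sum in this formula is the expected number of occurrences covering a fixed position of a doubly infinite random word. It is thus at most $D_P$, and so frequent patterns are short. By (\ref{gap}),
\[ \ell([F,G,H])\leq\ell(G)+T_{F+G+H}+\ell(H). \]
So $[F,G,H]$ is short whenever $G,H$ are short and $F+G+H$ is frequent.

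\medskip\noindent{\em Claim 1.} If $P$ is short and $n\rho(P)$ is bounded, then $n\rho(P)$ converges.

For the count $Y$ of \S2, shortness gives $\Ex Y\sim n\rho(P)$. A point of the cycle is covered by at most $D=D_P$ occurrences, as we see by writing the word three times in a row. Disjoint arcs are independent. Of two arcs that meet, one covers the start of the other. Hence
\[ \Ex Y^2\leq(\Ex Y)^2+2D\,\Ex Y=O(1). \]
So $\Ex Y=\sum_k\Pr[S_k]$ converges, by dominated convergence. This proves the claim.
\medskip

If no rate is critical, (I) already holds. It therefore suffices to prove (I) and (II) under the further assumption that {\em either the linear Convergence Law holds or some rate is critical}.

\medskip\noindent{\em Claim 2.} If $G$ and $E$ are frequent patterns with $G\leq E$ pointwise, then $T_E\,\rho(G)$ has a finite limit.

The sequence is bounded by (\ref{weight}). Suppose first that the linear law holds. Let $Z$ count the occurrences of $G$ in $W_{n,p}$ for which the whole preceding prefix is outside $L_E$. Then $Z\leq D_E$, and each event $Z=j$ is a linear sentence. So $\Ex Z$ converges. By (\ref{gap}), and since $T_E+\ell(G)=o(n)$,
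\[ \Ex Z=\sum_{z\notin L_E,\ |z|+|u|\leq n}p(z)p(u)G(u)\sim T_E\,\rho(G). \]

Suppose instead that some rate is critical, and take one whose expression is as short as possible. It is not a sum. If it is a bracket $[f,g,h]$, then $g,h$ are frequent, because $[f,g,h]\leq\min(g,h)$. Otherwise it is some $p_a$. In both cases its pattern $P$ is short and critical. A word in $L_P\setminus L_E$ has the form $zuz'$ with $P(u)>0$ and $z,z'\notin L_E$. So
\[ 0\leq T_E-T_{E+P}\leq T_E^2\,\rho(P)=o(T_E). \]
The pattern $[E,P,G]$ is short. Since $L_{E+P+G}=L_{E+P}$, its weight is
\[ \rho(P)\,T_{E+P}\,\rho(G)\sim\rho(P)\,T_E\,\rho(G)=O(1/n). \]
Apply Claim 1 to $[E,P,G]$ and to $P$, and divide. This proves the claim.
\medskip

By Claim 2 and (\ref{weight}), $T_E\,\rho(E)$ has a positive finite limit for every frequent $E$. Hence $\rho(G)/\rho(E)$ converges for every pattern $G\leq E$; if $G$ is not frequent the limit is $0$. Taking $E=G+H$, we see that $\rho(G)/\rho(H)$ has a limit in $[0,\infty]$ for all frequent $G,H$.

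Call a rate $f$ {\em matched} if $\rho(P_f)/f$ converges. By Lemma 2 the limit is then positive and finite. Each $p_a$ is matched. By the last paragraph, a frequent sum is matched if its frequent summands are. With $E=P_{f+g+h}$, the equality in (\ref{bracket}) reads
\[ \frac{\rho(P_{[f,g,h]})}{[f,g,h]}=\frac{\rho(P_g)}{g}\cdot\frac{\rho(P_h)}{h}\cdot T_E\,\rho(E)\cdot\frac{f+g+h}{\rho(E)} . \]
If $[f,g,h]$ is frequent then so are $g$ and $h$. Induction now shows that every frequent rate is matched, and this proves (II). The formula also shows that $[f,g,h]$ is matched whenever $g$ and $h$ are frequent.

We prove (I) by induction on the expression. Only critical rates need attention. Sums are immediate, and each $p_a$ is covered by Claim 1. Let $[f,g,h]$ be critical. If $g,h$ are both frequent, then this rate is matched and its pattern is short, so Claim 1 applies. Otherwise one of them, say $g$, is critical, and
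\[ n[f,g,h]=ng\cdot\frac{h}{f+g+h} \]
converges by the induction hypothesis and (II). \hfill$\Box$

\bigskip\noindent{\em Proof of Theorem 3.} Assume the linear Zero-One Law. By Theorems 1 and 2, every rate is frequent or rare, and (II) holds. List the frequent letters as $a_0,\ldots,a_r$ so that each $p_{a_i}/p_{a_{i-1}}$ has a finite limit. Fix $i\geq1$, write $a=a_{i-1}$ and $b=a_i$, and suppose that $np_b^2/p_a$ does not tend to $0$. Then $[p_a,p_b,p_b]$ is frequent. By Lemma 2 and (\ref{tail}) its pattern almost surely occurs. That is, $bb$ appears in $W_{n,p}$ once all letters other than $a,b$ are erased.

We now adapt Dolan's sentence, and ask whether in the erased word $bb$ comes before any $bab$. Put $\pi=p_b/(p_a+p_b)$, which has a limit less than $1$. In the infinite erased word the gaps between consecutive $b$'s are independent. They have length $0$ with probability $\pi$ and length $1$ with probability $\pi(1-\pi)$. So the sentence has probability $1/(2-\pi)+o(1)$. The limit lies in $[1/2,1)$, a contradiction.

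Conversely, assume the stated conditions. They imply $p_{a_i}\ll p_{a_{i-1}}$. Fix $t$ and take $s$ as in \S3.1. Almost surely only $a_0,\ldots,a_r$ appear. The letters $a_j$ with $j>i$ cut the word into possibly empty pieces, which we call $i$-pieces. The only $r$-piece is the whole word.

Almost surely every $i$-piece contains $a_i$ at least $s$ times. This is clear for $i=r$. For $i<r$, the expected number of pieces that fail, not counting the last piece, is
\[ O(np_{a_{i+1}})\cdot O(p_{a_{i+1}}/p_{a_i})=o(1). \]
Almost surely there are at least two pieces, so reversing the word takes care of the last one.

Define classes by $b_0=a_0^s$ and $b_i=(b_{i-1}a_i)^sb_{i-1}$. An $i$-piece consists of $(i-1)$-pieces separated by at least $s$ copies of $a_i$. Since $x^s=x^{s+1}$, induction shows that every $i$-piece has class $b_i$. Hence $W_{n,p}$ almost surely has class $b_r$. \hfill$\Box$

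\end{document}
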